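\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defin}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lh}{lh}

\title{Maximal stable quotients of arbitrary types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable quotient, hyperimaginary, NIP, $\NTP$.}

\begin{document}

\begin{abstract}
Krupi\'nski and Portillo proved that, in a NIP theory, an invariant type over a model of very large saturation carries a finest equivalence relation which has stable quotient and is relatively type-definable over a small set. We prove this for every complete NIP type $p(x)$ over an arbitrary set of parameters, and we show that $|T|+|x|$ parameters suffice. This bound is attained. For $\NTP$ types the theorem holds up to bounded index, and this loss is unavoidable even in simple theories. We also show that for an $A$-invariant type in a NIP theory the finest relation need not be relatively type-definable over $A$, even when $A$ is a model. This answers both questions raised by Krupi\'nski and Portillo.
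\end{abstract}

\maketitle

\section{Introduction}

An unstable structure may have large stable pieces, and one way to find them is to pass to quotients. The standard example is the residue field of an algebraically closed valued field. In general one has to allow \emph{hyperdefinable sets}, that is, quotients of type-definable sets by type-definable equivalence relations. For these, Haskel and Pillay \cite{HP} proposed the following notion.

\begin{defin}
Let $X$ and the equivalence relation $E$ on $X$ be type-definable over $A$. The set $X/E$ is \emph{stable} if $\tp(a_0,b_1/A)=\tp(a_1,b_0/A)$ whenever $(a_i,b_i)_{i<\omega}$ is $A$-indiscernible and $a_i\in X/E$.
\end{defin}

Extending Shelah's theorem on $G^{00}$ \cite{Sh}, they proved that a type-definable group in a NIP theory has a smallest type-definable subgroup with stable quotient. Krupi\'nski and Portillo then found a version for types. It is the main theorem of \cite{KP2} and of Portillo's thesis \cite[Theorem 4.2.7]{Po}.

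\begin{fact}\label{KP}
Let $T$ be NIP, let $\C\prec\C'$ be monster models, and let $p\in S_x(\C)$ be $A$-invariant. Suppose that $\C$ is $\beth_{(\beth_2(|x|+|T|+|A|))^+}$-saturated. Among the equivalence relations on $p(\C')$ which have stable quotient and are relatively type-definable over a small subset of $\C$, there is a finest one.
\end{fact}

They asked whether invariance can be dropped. They also asked whether the finest relation is relatively type-definable over $A$ \cite[Question 4.2.8]{Po}, noting that a positive answer would eliminate the saturation assumption. We show that both assumptions can be dropped, although the second question has a negative answer.

We work in a monster model $\U$ of a complete theory $T$, which plays the role of $\C'$. For a set $C$ and $p\in S_x(C)$, let $\E(p)$ be the set of $C$-type-definable equivalence relations on $p(\U)$ with stable quotient. It has a least element $E^{\st}_p$ for soft reasons (see Section \ref{basic}). The problem is that the definition of $E^{\st}_p$ might need all of $C$. Our main result, proved in Section \ref{main}, is the following.

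\begin{teor}\label{A}
Let $C$ be any set of parameters and let $p\in S_x(C)$ be a NIP type. Then every $E\in\E(p)$ is relatively defined on $p(\U)$ by at most $|T|+|x|$ formulas. Moreover, there is $B\subseteq C$ with $|B|\le|T|+|x|$ such that
$$E^{\st}_p=E^{\st}_{p|_B}\cap p(\U)^2 .$$
\end{teor}

Taking $C=\C$, we get the conclusion of Fact \ref{KP} for every $p\in S_x(\C)$, as soon as sets of size $|T|+|x|$ count as small. The bound $|T|+|x|$ cannot be lowered (Remark \ref{sharp}). The same proof gives a result outside NIP.

\begin{teor}\label{B}
Let $C$ be any set of parameters and let $p\in S_x(C)$ be an $\NTP$ type. Then there is $B\subseteq C$ with $|B|\le|T|+|x|$ such that every class of $E^{\st}_{p|_B}\cap p(\U)^2$ is a union of boundedly many $E^{\st}_p$-classes.
\end{teor}

Example 2 shows that the conclusion of Fact \ref{KP} fails for a $\emptyset$-definable type in a simple theory. So the bounded error in Theorem \ref{B} is necessary. For invariant types we can say more about where the parameters may be found.

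\begin{teor}\label{C}
Let $N\supseteq A$ be a $(|T|+|x|+|A|)^+$-saturated model and let $p\in S_x(N)$ be an $A$-invariant NIP type.
\begin{enumerate}
\item $E^{\st}_p$ is relatively type-definable over every $B\subseteq N$ which realizes all types over $A$ in finitely many variables.
\item If $A$ is a model and $p$ is $A$-definable, then $E^{\st}_p$ is relatively type-definable over $A$.
\item In general $E^{\st}_p$ is not relatively type-definable over $A$. In a countable NIP theory, with $N$ as saturated as desired, this can fail for a $\emptyset$-definable type with $A=\emptyset$, and for a type finitely satisfiable in a model $A$.
\end{enumerate}
\end{teor}

The proofs in \cite{HP,KP2} extract an indiscernible sequence from a very long chain of quotients. In \cite{KP2} the length of this chain forces the saturation assumption, and invariance is used to follow $p$ through the extraction. We instead describe a chain by a partial type over one realization of $p$, so that compactness can stretch it outside $C$. A count of types then makes the members of the chain independent of each other, which gives IP or $\mathrm{TP}_2$. A second use of compactness turns this into a statement about finitely many formulas, and there are only $|T|+|x|$ such statements.

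Several ingredients come from earlier work. Producing IP by multiplying group elements is the argument of Baldwin and Saxl \cite{BS}. It was applied to type-definable subgroups in \cite{Sh,KS,HP} and to stabilizers in the automorphism group in \cite{KP2}. Its $\NTP$ form, for normal subgroups, is \cite[Lemma 2.1]{CKS}. The bound on the number of types is from \cite{KP1}. Simon and Vicar\'ia \cite[Section 3]{SV} study related finiteness properties of stable sets of imaginaries in NIP theories, and they exhibit a germ which is not strong. Our Example 1 also rests on a germ with no canonical representative.

Section \ref{basic} shows how to move a stable quotient to a small set of parameters. Section \ref{main} proves Theorems \ref{A} and \ref{B} and the positive parts of Theorem \ref{C}. Section \ref{examples} contains the examples.

Throughout, $L$ is the language of $T$, the tuples of variables $x$ and $y$ have the same length, and $\lambda:=|T|+|x|$. All sets of parameters are small in $\U$. Our statements are unaffected by enlarging $\U$, so we assume that $\beth_{\lambda^+}$ is small too.

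\section{Basic results and transfers between sets of parameters}\label{basic}

The aim of this section is Lemma \ref{transfer}, which holds in any theory. We begin with the definitions and facts that we use.

A partial type $\Sigma(x)$ is \emph{NIP} if there are no formula $\delta(x,u)$ and sequence $(b_t)_{t<\omega}$ such that every pattern of truth values of the formulas $\delta(x,b_t)$ is consistent with $\Sigma$. It is $\NTP$ if there are no $\delta(x,u)$ and array $(b_{t,k})_{t,k<\omega}$ such that each row $\{\delta(x,b_{t,k}):k<\omega\}$ is $2$-inconsistent and $\Sigma\cup\{\delta(x,b_{t,f(t)}):t<\omega\}$ is consistent for all $f\colon\omega\to\omega$. If $T$ has one of these properties, so does every type. There are only $\lambda$ formulas $\delta$ to consider. So, by compactness, if $p\in S_x(C)$ has one of these properties, then so does $p|_{B}$ for some $B\subseteq C$ with $|B|\le\lambda$.

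Complete types over $A$ of elements of $X/E$ are identified with $\aut(\U/A)$-orbits, and $S_{X/E}(A)$ is the set of these types.

\begin{fact}\label{facts}
\begin{enumerate}
\item \cite[Remark 1.4]{HP}, \cite[Appendix A]{Po}. Type-definable subsets and (possibly infinite) products of stable hyperdefinable sets are stable.
\item \cite[Corollary 2.6]{KP1}. Let $X/E$ be hyperdefinable over $A$, and let $\theta$ be a cardinal bounding $|T|$, $|A|$ and the length of the tuples in $X$. Then $X/E$ is stable if and only if $|S_{X/E}(M)|\le\mu$ for every infinite $\mu=\mu^\theta$ and every model $M\supseteq A$ with $|M|\le\mu$.
\end{enumerate}
\end{fact}

The quotient by an intersection of equivalence relations embeds in the product of the quotients. Hence $\E(p)$ is closed under intersections, and $E^{\st}_p:=\bigcap\E(p)$ belongs to $\E(p)$. Also, for $B\subseteq C$, every member of $\E(p|_B)$ restricts to a member of $\E(p)$.

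Let $F$ be an equivalence relation on $X$, both type-definable over $B$. A pair of $L(B)$-formulas $\alpha(x,u),\beta(x,u)$ is \emph{separated} if there are no $a,a'\in X$ and $b$ with $aFa'$ and $\models\alpha(a,b)\wedge\beta(a',b)$.

\begin{lema}\label{order}
Let $Y\subseteq X$ be type-definable over $D\supseteq B$. Then $Y/F$ is unstable if and only if there are a separated pair $\alpha,\beta$ and a sequence $(a_i,b_i)_{i<\omega}$ with $a_i\in Y$ and $\models\alpha(a_i,b_j)\wedge\beta(a_j,b_i)$ for all $i<j$.
\end{lema}

\begin{proof}
($\Leftarrow$) We may take the sequence to be $D$-indiscernible. If $Y/F$ were stable, some $\sigma\in\aut(\U/D)$ would satisfy $\sigma(b_1)=b_0$ and $\sigma(a_0)Fa_1$. Then $\models\alpha(\sigma(a_0),b_0)\wedge\beta(a_1,b_0)$, which is impossible.

($\Rightarrow$) Choosing indiscernible representatives of a witness to instability, we get a $D$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ of real tuples with $a_i\in Y$ and
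$$\tp([a_0]_F,b_1/D)\neq\tp([a_1]_F,b_0/D).$$
Append an enumeration of $D$ to each $b_i$. There are no $a,a',b$ with $ab\equiv_Ba_0b_1$, $a'b\equiv_Ba_1b_0$ and $aFa'$. Otherwise an automorphism over $B$ would map $([a_0]_F,b_1)$ to $([a_1]_F,b_0)$, and it would fix $D$. Compactness gives a separated pair with $\alpha\in\tp(a_0b_1/B)$ and $\beta\in\tp(a_1b_0/B)$. It is as required, by indiscernibility.
\end{proof}

In particular, making a type-definable equivalence relation coarser preserves stability of the quotient.

For $p\in S_x(C)$ and $E\in\E(p)$, let $\Phi(E)$ be the set of $L(C)$-formulas $\varphi(x,y)$ true of all pairs in $E$. This set defines $E$. The first half of the next proof follows \cite[Proposition 2.6]{KP2}.

\begin{lema}\label{transfer}
Let $p\in S_x(C)$ and $E\in\E(p)$. Let $\pi_0\subseteq\Phi(E)$ and $B_0\subseteq C$ have size at most $\lambda$. Then there are $B_0\subseteq B\subseteq C$ and $\pi_0\subseteq\pi\subseteq\Phi(E)$, both of size at most $\lambda$, such that $\pi$ is over $B$, is closed under conjunction, and relatively defines a member of $\E(p|_B)$.
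\end{lema}

\begin{proof}
For each $\varphi\in\Phi(E)$, compactness gives $\varphi^*\in\Phi(E)$ and $\chi_\varphi\in p$ such that $\chi_\varphi(x)$ implies $\varphi(x,x)$, and
$$\chi_\varphi(x)\wedge\chi_\varphi(y)\wedge\chi_\varphi(y')\wedge\varphi^*(x,y)\wedge\varphi^*(x,y')\quad\text{implies}\quad\varphi(y,y').$$
Let $\pi$ be the closure of $\pi_0$ under conjunction and $\varphi\mapsto\varphi^*$. Let $B_1$ consist of $B_0$ and the parameters of $\varphi$ and $\chi_\varphi$ for $\varphi\in\pi$. Then $\pi$ relatively defines an equivalence relation $F$ on $X:=p|_{B_1}(\U)$. Since $E\subseteq F$, the quotient $p(\U)/F$ is stable.

Up to renaming $u$, there are at most $\lambda$ separated pairs over $B_1$. For each of them, Lemma \ref{order} and compactness give a formula of $p$ such that there is no sequence as in that lemma in which all $a_i$ lie in $X$ and satisfy this formula. Add the parameters of these formulas to $B_1$ and call the result $B$. By Lemma \ref{order} again, $p|_B(\U)/F$ is stable.
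\end{proof}

\section{The main theorem}\label{main}

In this section we prove Theorem \ref{general}, which implies Theorems \ref{A} and \ref{B}, and then we turn to invariant types. Fix a tuple $a$ corresponding to $x$.

A \emph{stable pair} $(c,\pi)$ consists of a tuple $c$ of length at most $\lambda$ and a set $\pi(x,y,z)$ of $L$-formulas, closed under conjunction, such that $\pi(x,y,c)$ relatively defines a member of $\E(\tp(a/c))$.

\begin{defin}
Let $\Sigma(x,z)$ and $\Pi(x,y,z)$ be formulas or sets of formulas, $\varphi(x,y,z)$ a formula, $I$ a linear order and $m$ a cardinal. A \emph{$(\Sigma,\Pi,\varphi)$-ladder of width $m$ indexed by $I$} consists of tuples $c_i$ and $a_{i,k}$ $(i\in I$, $k<m)$ such that:
\begin{enumerate}
\item[(L1)] $\models\Sigma(a,c_i)$;
\item[(L2)] $a_{i,k}$ and $a$ have the same type over $(c_j)_{j\in I}$;
\item[(L3)] $\models\Pi(a_{i,k},a,c_j)$ for all $j<i$;
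\item[(L4)] $\models\neg\varphi(a_{i,k},a_{i,l},c_i)$ for all $k<l<m$.
\end{enumerate}
\end{defin}

Thus the $i$-th relation splits what the earlier ones identify. The next proposition is the heart of the proof.

\begin{prop}\label{ladder}
Let $(c,\pi)$ be a stable pair, $\varphi\in\pi$, $q(x,z):=\tp(a,c)$ and $\nu:=\beth_{\lambda^+}$. Suppose that for every linear order $I$ of size at most $\nu$ there is a $(q,\pi,\varphi)$-ladder of width $m$ indexed by $I$.
\begin{enumerate}
\item If $m=2$, then $\tp(a/c)$ is not NIP.
\item If $m=\nu$, then $\tp(a/c)$ is not $\NTP$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two cases together. Put
$$(h,s,r):=(\nu,1,2)\ \text{ in case (1)},\qquad (h,s,r):=(\lambda^+,2^\lambda,\omega)\ \text{ in case (2)}.$$
Since $\nu$ is a strong limit cardinal of cofinality $\lambda^+$, in both cases we have
$$\nu^\lambda=\nu,\qquad m^{<h}=\nu,\qquad s^h\le\nu,\qquad m^h>\nu.$$

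Let $I$ be the union of blocks $J_\xi$ ($\xi<\lambda^+$), each of order type $h$, arranged in \emph{decreasing} order: $J_\xi<J_\zeta$ whenever $\zeta<\xi$. Take a ladder indexed by $I$, and let $K$ be the set of coordinates of all the $c_i$. Then $|K|\le\nu$.

Let $P_i$ be the set of realizations of $\tp(a/c_i)$, and let $E_i$ be the relation defined on $P_i$ by $\pi(x,y,c_i)$. By (L1), $E_i$ is an equivalence relation and $P_i/E_i$ is stable. The group $G:=\aut(\U/K)$ acts on each $P_i/E_i$. Put
$$d_i:=[a]_{E_i},\qquad G_i:=\{g\in G: g(d_j)=d_j\text{ for all }j<i\}.$$
By (L2), there are $\sigma_{i,k}\in G$ with $\sigma_{i,k}(a)=a_{i,k}$. By (L3) they lie in $G_i$. By (L4) the classes $\sigma_{i,k}(d_i)$, $k<m$, are pairwise distinct.

\begin{claim}
Let $J$ be a block and let $e$ be a tuple of at most $\lambda$ elements of the sets $P_j/E_j$, $j\in I$. Then for some $i\in J$ the orbit of $d_i$ under $G_{i,e}:=\{g\in G_i:g(e)=e\}$ has more than $s$ elements.
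\end{claim}

\begin{proof}[Proof of claim]
Suppose not, and identify $J$ with the ordinal $h$. We define $\tau_\eta\in G$ for $\eta\in m^{\le h}$, by recursion on the length $\lh(\eta)$, so that
\begin{equation}\label{coherent}
\tau_\eta\in\tau_{\eta|i}\,G_i\quad\text{for all }i<\lh(\eta).
\end{equation}
Put $\tau_\emptyset:=\mathrm{id}$, and $\tau_{\eta^\frown k}:=\tau_\eta\sigma_{i,k}$ when $\lh(\eta)=i$. If $\lh(\eta)$ is a limit, consider the partial type
$$\tp(a/K)\cup\{x\,E_j\,\tau_{\eta|i}(a): i<\lh(\eta),\ j\in I,\ j<i\}.$$
A finite part of it is realized by $\tau_{\eta|i}(a)$ for the largest $i$ involved. Let $\tau_\eta\in G$ map $a$ to a realization of the whole type. Then \eqref{coherent} holds.

Let $M$ be a model of size $\nu$ containing $K$ and all $\tau_\rho(a)$ for $\rho\in m^{<h}$. The tuples $\tau_\eta(e)$, $\eta\in m^h$, lie in a single product of at most $\lambda$ of the sets $P_j/E_j$. By Fact \ref{facts}, they realize at most $\nu$ types over $M$. Fix one such type, and let $H$ be the set of $\eta\in m^h$ for which $\tau_\eta(e)$ realizes it. It suffices to prove $|H|\le s^h$, since then $m^h\le\nu$, a contradiction.

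Fix $\eta\in H$ and $i<h$, and consider any $\eta'\in H$ with $\eta'|i=\eta|i$. Choose $\gamma\in\aut(\U/M)$ with $\gamma\tau_{\eta'}(e)=\tau_\eta(e)$, and put $g:=\tau_\eta^{-1}\gamma\tau_{\eta'}$. Then $g\in G$ and $g(e)=e$. For $j\le i$, the class $\tau_{\eta'}(d_j)$ has the representative $\tau_{\eta'|(i+1)}(a)$ in $M$, so $\gamma$ fixes it. Hence $g$ agrees with $\tau_\eta^{-1}\tau_{\eta'}$ on all $d_j$ with $j\le i$. By \eqref{coherent}, $\tau_\eta^{-1}\tau_{\eta'}\in G_i$. Therefore $g\in G_{i,e}$, and
$$g(d_i)=\tau_\eta^{-1}\,\tau_{\eta|i}\,\sigma_{i,\eta'(i)}(d_i).$$
Different values of $\eta'(i)$ thus give different points of the $G_{i,e}$-orbit of $d_i$. So $\eta'(i)$ takes at most $s$ values. We have shown that every node in the tree of initial segments of members of $H$ has at most $s$ immediate successors. Hence $|H|\le s^h$.
\end{proof}

By recursion on $\xi<\lambda^+$ we now choose $i_\xi\in J_\xi$, $\varphi_\xi\in\pi$ and $g_{\xi,k}\in G_{i_\xi}$ ($k<r$) such that:
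\begin{enumerate}
\item[(a)] $g_{\xi,k}$ fixes $g_{\zeta,l}(d_{i_\zeta})$ for all $\zeta<\xi$ and $l<r$;
\item[(b)] $\models\neg\varphi_\xi(g_{\xi,k}(a),g_{\xi,l}(a),c_{i_\xi})$ for all $k<l<r$.
\end{enumerate}
At stage $\xi$, apply the claim to $J_\xi$ and the tuple $e$ of all $g_{\zeta,l}(d_{i_\zeta})$ with $\zeta<\xi$ and $l<r$. In case (1), two points of the resulting orbit give (a) and (b). In case (2), choose $(2^\lambda)^+$ elements of $G_{i_\xi,e}$ giving distinct points of the orbit, and colour each pair by a formula of $\pi$ witnessing that the points are distinct. Since $|\pi|\le\lambda$, the Erd\H{o}s--Rado theorem gives an infinite homogeneous set, as required.

There are $\xi_0<\xi_1<\cdots$ such that all $\varphi_{\xi_t}$ are the same formula $\varphi'$. Write $i(t):=i_{\xi_t}$ and $g^t_k:=g_{\xi_t,k}$. Note that $i(0)>i(1)>\cdots$. For $n<\omega$ and $f\colon n\to r$, put
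$$a_f:=g^{n-1}_{f(n-1)}\cdots g^1_{f(1)}\,g^0_{f(0)}(a).$$
Let $t<n$. The factors with superscript $t'<t$ lie in $G_{i(t')}$, so they fix $d_{i(t)}$. The factors with superscript $t'>t$ fix $g^t_{f(t)}(d_{i(t)})$, by (a). Consequently,
\begin{equation}\label{path}
a_f\;E_{i(t)}\;g^t_{f(t)}(a)\quad\text{for all }t<n.
\end{equation}

As $\pi(x,y,c)$ defines an equivalence relation on $\tp(a/c)$, compactness gives $\chi\in q$ and $\psi\in\pi$ such that, for
$$\delta(x;y,z):=\chi(x,z)\wedge\chi(y,z)\wedge\psi(x,y,z),$$
the formula $\delta(x;y,z)\wedge\delta(x;y',z)$ implies $\varphi'(y,y',z)$. Put $b_{t,k}:=(g^t_k(a),c_{i(t)})$. By (b), each row $\{\delta(x;b_{t,k}):k<r\}$ is $2$-inconsistent. By \eqref{path}, $a_f$ satisfies $\delta(x;b_{t,f(t)})$ for all $t<n$. Moreover, $a_f$ realizes $\tp(a/c_{i(0)})$, which is a conjugate of $\tp(a/c)$.

In case (2) this shows that $\tp(a/c)$ is not $\NTP$. In case (1), $\delta(a_f;b_{t,0})$ holds if and only if $f(t)=0$, so $\tp(a/c)$ is not NIP.
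\end{proof}

Next we derive a finite form of this proposition.

\begin{defin}
Let $w$ be a finite tuple of variables and $2\le m<\omega$. A triple of $L$-formulas $\chi(x,w)$, $\psi(x,y,w)$, $\varphi(x,y,w)$ is \emph{$m$-good} if the following holds. For every set $C$ and every set $W$ of tuples from $C$ satisfying $\chi(a,w)$, there is a finite $W_0\subseteq W$ such that, whenever $b\in W$ and $a_0,\dots,a_{m-1}$ realize
$$\tp(a/C)\cup\{\psi(x,a,b_0):b_0\in W_0\},$$
we have $\models\varphi(a_k,a_l,b)$ for some $k<l<m$.
\end{defin}

\begin{lema}\label{good}
Let $(c,\pi)$ be a stable pair and $\varphi\in\pi$. If $\tp(a/c)$ is NIP, then there are a finite subtuple $w$ of $z$ and formulas $\chi(x,w)\in\tp(a,c)$ and $\psi(x,y,w)\in\pi$ such that $(\chi,\psi,\varphi)$ is $2$-good. If $\tp(a/c)$ is $\NTP$, the same holds with ``$m$-good for some $m$''.
\end{lema}

\begin{proof}
For a given width and index set, the conditions for being a $(\tp(a,c),\pi,\varphi)$-ladder form a set of formulas over $a$. By Proposition \ref{ladder}, this set is inconsistent for some $I$, with width $2$ in the NIP case and width $\nu$ in the $\NTP$ case. Take a finite inconsistent part. It involves $n$ elements of $I$, finitely many values of $k$, and a finite subtuple $w$ of $z$, which we enlarge to include the $z$-variables of $\varphi$. Let $m\geq 2$ be the number of values of $k$, so $m=2$ in the NIP case. Let $\chi$ and $\psi$ be the conjunctions of the formulas of $\tp(a,c)$ and of $\pi$ that are used. Then there is no $(\chi,\psi,\varphi)$-ladder of width $m$ and length $n$ whose tuples $c_i$ correspond to $w$.

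Given $C$ and $W$, consider the $(\chi,\psi,\varphi)$-ladders of width $m$ in which all $c_i$ belong to $W$ and all $a_{i,k}$ realize $\tp(a/C)$. Choose a longest one, possibly empty, and let $W_0$ be the set of its tuples $c_i$. If $b,a_0,\dots,a_{m-1}$ violated the definition of $m$-goodness, we could append them to this ladder as a last step.
\end{proof}

\begin{teor}\label{general}
Let $p\in S_x(C)$ be NIP or $\NTP$, and let $E\in\E(p)$. Then there are $B\subseteq C$ with $|B|\le\lambda$ and $F\in\E(p|_B)$, relatively defined by at most $\lambda$ formulas, such that $E\subseteq F$ and:
\begin{enumerate}
\item if $p$ is NIP, then $F\cap p(\U)^2=E$;
\item if $p$ is $\NTP$, then each class of $F\cap p(\U)^2$ is a union of at most $2^{|C|+\lambda}$ classes of $E$.
\end{enumerate}
\end{teor}

\begin{proof}
Let $a\models p$. For each $m$ and each $m$-good triple $(\chi,\psi,\varphi)$, put
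$$W:=\{b\text{ from }C:\ \models\chi(a,b)\text{ and }\psi(x,y,b)\in\Phi(E)\},$$
and choose a finite $W_0\subseteq W$ as in the definition. Let $\pi_0$ collect all the formulas $\psi(x,y,b_0)$, $b_0\in W_0$, obtained in this way. Up to renaming $w$ there are at most $\lambda$ triples, so $|\pi_0|\le\lambda$. Lemma \ref{transfer} gives $B$ and a relation $F\in\E(p|_B)$ which contains $E$, is relatively defined by at most $\lambda$ formulas, and implies $\pi_0$. Put $Z:=[a]_F\cap p(\U)$.

Take any $\varphi_0\in\Phi(E)$. Choose $B_0\subseteq C$ of size at most $\lambda$ such that $p|_{B_0}$ is NIP, respectively $\NTP$, and apply Lemma \ref{transfer} to $\{\varphi_0\}$ and $B_0$. Enumerating the resulting set of parameters, we get a stable pair $(c,\pi)$ with $B_0\subseteq c\subseteq C$ and $\pi(x,y,c)\subseteq\Phi(E)$, and with $\varphi_0=\varphi(x,y,c)$ for some $\varphi\in\pi$. Lemma \ref{good} gives an $m$-good triple $(\chi,\psi,\varphi)$. The subtuple of $c$ corresponding to $w$ belongs to the set $W$ of this triple. Therefore:
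\begin{itemize}
\item[$(*)$] for all $a_0,\dots,a_{m-1}\in Z$ there are $k<l<m$ with $\models\varphi_0(a_k,a_l)$.
\end{itemize}

If $p$ is NIP, then $m=2$, so $\varphi_0$ holds on all of $Z^2$. As $\varphi_0\in\Phi(E)$ was arbitrary, $Z=[a]_E$.

If $p$ is $\NTP$, suppose that $Z$ contains a sequence of $(2^{|C|+\lambda})^+$ pairwise $E$-inequivalent elements. Colour each increasing pair by a formula of $\Phi(E)$ which fails on it. The Erd\H{o}s--Rado theorem gives an infinite homogeneous set, contradicting $(*)$.

Since $\aut(\U/C)$ is transitive on $p(\U)$ and preserves $E$ and $F$, these conclusions hold for every class.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The first assertion of Theorem \ref{A} is Theorem \ref{general}(1). For the rest, apply Theorem \ref{general} to $E^{\st}_p$ and observe that
\[E^{\st}_p\subseteq E^{\st}_{p|_B}\cap p(\U)^2\subseteq F\cap p(\U)^2.\qedhere\]
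\end{proof}

\begin{cor}
If $p\in S_x(C)$ is NIP, then $\E(p)$ contains no strictly decreasing chain of length $\lambda^+$.
\end{cor}

\begin{proof}
The intersection of such a chain lies in $\E(p)$, so it is relatively defined by at most $\lambda$ formulas. By compactness, each of them holds on some member of the chain. Hence all of them hold on a single member, and the chain is constant from there on.
\end{proof}

We close the section with the positive results on invariant types.

\begin{proof}[Proof of Theorem \ref{C}(1) and (2)]
Let $a\models p$ and $\Phi:=\Phi(E^{\st}_p)$. Write $\psi\vdash_p\varphi$ for $p(x)\cup p(y)\cup\{\psi\}\vdash\varphi$. All parameters below come from $N$. We start with two observations.
\begin{enumerate}
\item[(i)] Whether $\varphi(x,y,b)\in\Phi$ depends only on $\tp(b/A)$.
\item[(ii)] Whether $\psi(x,y,u)\vdash_p\varphi(x,y,b)$ depends only on $\tp(ub/A)$.
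\end{enumerate}
For (i), let $\varphi(x,y,b)\in\Phi$ and $b'\equiv_Ab$. Lemma \ref{transfer} gives a stable pair $(c,\pi)$ with $b\subseteq c\subseteq N$ and $\varphi\in\pi$. Choose $c'$ in $N$ with $b'c'\equiv_Abc$. By invariance, $ac'\equiv ac$, so $(c',\pi)$ is a stable pair. The relation it defines on $p(\U)$ contains $E^{\st}_p$, whence $\varphi(x,y,b')\in\Phi$. For (ii), the implication uses a single formula of $p$, whose parameters can be moved in the same way.

\begin{claim}
For every $\varphi(x,y,b)\in\Phi$ there is $\psi(x,y,b^*)\in\Phi$ such that $\psi(x,y,u)\vdash_p\varphi(x,y,b')$ whenever $u\equiv_Ab^*$ and $b'\equiv_Ab$.
\end{claim}

\begin{proof}[Proof of claim]
As in the proof of Theorem \ref{general}, after enlarging $b$ we find a $2$-good triple $(\chi,\psi_0,\varphi)$ with $\models\chi(a,b)$ and $\psi_0(x,y,b)\in\Phi$. By invariance, every member of $W:=\{b'\text{ from }N:b'\equiv_Ab\}$ satisfies $\chi(a,w)$. Take the corresponding finite set $W_0$ and put
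$$\psi(x,y,b^*):=\bigwedge_{b_0\in W_0}\psi_0(x,y,b_0).$$
This formula is in $\Phi$ by (i). By goodness and the transitivity of $\aut(\U/N)$ on $p(\U)$, we have $\psi(x,y,b^*)\vdash_p\varphi(x,y,b')$ for all $b'\in W$. By (ii) and saturation, $b^*$ can be replaced by any $u\equiv_Ab^*$.
\end{proof}

Fix $\varphi(x,y,b)\in\Phi$ and take $\psi(x,y,b^*)$ from the claim. It is enough to find $u$ in the required set such that $\psi(x,y,u)\in\Phi$ and $\psi(x,y,u)\vdash_p\varphi(x,y,b)$. For (1), take $u$ in $B$ with $u\equiv_Ab^*$.

For (2), definability of $p$ shows that, for fixed $L$-formulas, the set of parameters for which $\vdash_p$ holds is a union of $A$-definable sets. By the claim and the saturation of $N$, there is $\delta_1(u)\in\tp(b^*/A)$ such that $\psi(x,y,u)\vdash_p\varphi(x,y,b)$ for all $u\in\delta_1(N)$. Now apply the claim to $\psi(x,y,b^*)$. This gives $\psi'\in\Phi$ with $\psi'\vdash_p\psi(x,y,u)$ for all $u\equiv_Ab^*$. As before, there is $\delta_2(u)\in\tp(b^*/A)$ such that $\psi'\vdash_p\psi(x,y,u)$, and hence $\psi(x,y,u)\in\Phi$, for all $u\in\delta_2(N)$. Since $A$ is a model, it contains some $u$ satisfying $\delta_1\wedge\delta_2$.
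\end{proof}

\section{Examples}\label{examples}

The first example proves Theorem \ref{C}(3) and shows that the bound in Theorem \ref{A} is attained. The second shows that NIP cannot be replaced by simplicity in Theorem \ref{A}.

\subsection*{Example 1}
Let $M$ be the field of Puiseux series over $\mathbb{C}$, viewed as a three-sorted structure $(K,\Gamma,k)$ with the valuation $v$ and the leading coefficient map $\ac$. Let $T^+$ be its theory. This theory is NIP (see \cite{Be} or \cite[Appendix A]{Si}), and it eliminates field quantifiers by Pas's theorem \cite{Pa}. Hence $k$ is strongly minimal. Moreover, as polynomials split into linear factors, the type of $x\in K$ over a model $N$ is determined by the type of $(v(x-u))_{u\in K(N)}$ over $\Gamma(N)$ in the ordered group and the type of $(\ac(x-u))_{u\in K(N)}$ over $k(N)$ in the residue field.

Let $T$ be the reduct of $T^+$ which keeps only the order on $\Gamma$ and the two binary functions $v(x-y)$ and $\ac(x-y)$. It is a countable NIP theory. Let $\U$ be a large special model of $T^+$, so that its reduct is a monster model of $T$. Let $M\prec N\prec\U$, where $N$ is any small $|M|^+$-saturated model. We consider two cases.
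\begin{enumerate}
\item[(a)] $A:=\emptyset$, $\Delta:=\Gamma$ and $\bb:=K$.
\item[(b)] $A:=M$, $\Delta:=\{\gamma\in\Gamma:\gamma>n\text{ for all }n<\omega\}$ and
$$\bb:=\{u\in K:v(u-m_n)\ge n\text{ for all }n<\omega\},\quad\text{where }m_n:=\sum_{1\le j<n}t^{j+1/j}.$$
\end{enumerate}
In both cases $\bb$ is a coset of the group $\{s:v(s)\in\Delta\cup\{\infty\}\}$, and it meets $N$. It is disjoint from $A$; in case (b) this is because the exponents of a Puiseux series have bounded denominators. Fix $c\in\bb\cap N$ and consider the consistent set of conditions
\begin{equation}\label{ptype}
x\in\bb,\qquad v(x-c)<\gamma\ \text{ for all }\gamma\in\Delta\cap N,\qquad \ac(x-c)\notin N.
\end{equation}
Let $x$ satisfy \eqref{ptype} and let $u\in K(N)$. If $u\in\bb$, then $x-u$ has the same $v$ and $\ac$ as $x-c$. Otherwise it has the same $v$ and $\ac$ as $c-u$. Also, \eqref{ptype} determines the cut of $v(x-c)$ over $\Gamma(N)$ and says that $\ac(x-c)$ is transcendental over $k(N)$. So \eqref{ptype} determines a complete type over $N$ in $T^+$. Since the conditions are expressed in the reduct, they determine a complete type $p\in S_x(N)$ in $T$ as well. From now on, types and definability refer to $T$.

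In case (a), $p$ is $\emptyset$-definable. Indeed, $\varphi(x,b)\in p$ if and only if for some $n$
$$N\models\exists c'\,\exists\gamma\,\exists r_1\dots r_n\,\forall x\,\Big(v(x-c')<\gamma\wedge\bigwedge_{i\le n}\ac(x-c')\ne r_i\ \to\ \varphi(x,b)\Big),$$
where $\gamma$ ranges over $\Gamma$. Thus both $\{b:\varphi(x,b)\in p\}$ and its complement are countable unions of $\emptyset$-definable sets, and saturation applies.

In case (b), $p$ is finitely satisfiable in $M$. Indeed, any finite part of \eqref{ptype} is satisfied by $m_{n+1}+\rho t^n$ for large $n$ and all but finitely many $\rho\in\mathbb{C}$.

\begin{prop}\label{notoverA}
In both cases, $E^{\st}_p$ is not relatively type-definable over $A$.
\end{prop}

\begin{proof}
Let $E$ be the relation $\ac(x-c)=\ac(y-c)$ on $p(\U)$. Its quotient embeds definably in the strongly minimal set $k$, so $E\in\E(p)$ by Fact \ref{facts}(2). On the other hand, $v(x-c)$ takes infinitely many values on $p(\U)$. Applying Lemma \ref{order} to the formulas $v(x-c)<v(u-c)$ and $v(x-c)>v(u-c)$, we see that the relation $v(x-c)=v(y-c)$ has unstable quotient. Hence it does not contain $E^{\st}_p$. So there is $(a,a')\in E^{\st}_p$ with
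$$v(a-c)<v(a'-c)\qquad\text{and}\qquad\ac(a-c)=\ac(a'-c)=:r.$$

Put $s:=a'-c$. Let $\sigma$ add $s$ to each element of $\bb$ and fix all other elements of all sorts. If $u\in\bb$ and $u'\in K\setminus\bb$, then $v(u-u')<v(s)$, so $u+s-u'$ and $u-u'$ have the same $v$ and $\ac$. All differences inside or outside $\bb$ are unchanged. Thus $\sigma$ is an automorphism of the reduct, and it fixes $A$ pointwise.

Now $\sigma(a)-c$ has the same $v$ and $\ac$ as $a-c$, while $\sigma(a')-c=2(a'-c)$. So $\sigma(a)$ and $\sigma(a')$ both satisfy \eqref{ptype}, but
$$\ac(\sigma(a)-c)=r\ne2r=\ac(\sigma(a')-c).$$
The pair $(\sigma(a),\sigma(a'))\in p(\U)^2$ has the same type over $A$ as $(a,a')$, and it lies outside $E\supseteq E^{\st}_p$.
\end{proof}

This completes the proof of Theorem \ref{C}.

\begin{remark}\label{sharp}
Let $\lambda$ be any infinite cardinal. Take the disjoint union of $\lambda$ copies of case (a), on separate sorts, and let $p((x_\xi)_{\xi<\lambda})$ be the union of the corresponding types. The theory is NIP, $p$ is complete and $\emptyset$-definable, and $|T|+|x|=\lambda$. A set $B$ of fewer than $\lambda$ parameters misses one of the copies. The proof of Proposition \ref{notoverA}, carried out in that copy, shows that $E^{\st}_p$ is not relatively type-definable over $B$.
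\end{remark}

\subsection*{Example 2}
Let $(S,V,Y;H)$ be the random $3$-partite $3$-uniform hypergraph, whose theory is simple. Put $X:=S\times V$, let $f\colon X\to S$ be the projection, and define
$$D((s,v),(s',v'),y)\iff s=s'\ \wedge\ \big(H(s,v,y)\leftrightarrow H(s,v',y)\big).$$
Let $T$ be the theory of $(X,Y,S;f,D)$. It is simple, being interpretable in a simple theory.

For each $y$, the relation $D(\cdot,\cdot,y)$ is an equivalence relation which splits every fibre of $f$ into two classes. Consider the finite structures in which each $D(\cdot,\cdot,y)$ is an equivalence relation splitting every fibre into at most two classes. Within this class, a one-point extension of a finite substructure of $(X,Y,S)$ can always be realized by choosing a new element of $S$, $V$ or $Y$ with finitely many prescribed values of $H$. So our structure is the Fra\"iss\'e limit of the class, and $T$ eliminates quantifiers.

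Let $N$ be any small model. The conditions $x\in X$ and $f(x)\notin N$ determine a complete $\emptyset$-definable type $p\in S_x(N)$. For $b\in Y(N)$, let $E_b$ be the relation $D(x,y,b)$ on $p(\U)$.

\begin{prop}
Each $E_b$ belongs to $\E(p)$. If $E\in\E(p)$ is contained in every $E_b$ and is relatively type-definable over $B\subseteq N$, then $Y(N)\subseteq B$.
\end{prop}

\begin{proof}
Let $M\supseteq N$ be a model and $a\models p$. If $f(a)\in M$, then $[a]_{E_b}$ has a representative in $M$. The remaining $a$ all have the same type over $M$. So $p(\U)/E_b$ is stable by Fact \ref{facts}(2).

For $a\models p$, the formula $D(x,a,u)$ has the order property with $x$ in the fibre of $a$, and this fibre is contained in $p(\U)$. So $p(\U)$ is unstable and $E$ is not equality. Take distinct $a,a'$ with $aEa'$. Then $D(a,a',b)$ holds for all $b\in Y(N)$. Suppose that there is $b\in Y(N)\setminus B$. Choose $a''\neq a$ in the fibre of $a$ such that $D(a,a'',b')$ holds for all $b'\in Y\cap B$ and $D(a,a'',b)$ fails. By quantifier elimination, $aa''\equiv_Baa'$. Hence $aEa''$, which contradicts $E\subseteq E_b$.
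\end{proof}

Now let $N=\C$ be a monster model. Each $E_b$ is defined over one parameter, so a finest relation as in Fact \ref{KP} would be contained in every $E_b$. By the proposition, it could not be relatively type-definable over a small subset of $\C$. Thus no such relation exists.

\end{document}
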